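# Young's Orthogonal Form for All Irreducible Representations of the Brauer Algebra

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the complex Brauer algebra with an arbitrary integer parameter. In every irreducible representation of this algebra we construct a basis and give closed formulas for the action of the generators. They extend the orthogonal form of M. Nazarov to the representations in which the Jucys–Murphy elements have non-trivial Jordan blocks. We also determine when such blocks occur.

## Introduction

Let $B(n,N)$ be the Brauer algebra [Br] over $\mathbb C$ with the parameter $N$. It is generated by the transpositions $s_1,\dots,s_{n-1}$ and the contractions $\bar s_1,\dots,\bar s_{n-1}$. For a positive integer $N$ it maps onto the centralizer $C(n,N)$ of the orthogonal group in $(\mathbb C^N)^{\otimes n}$. M. Nazarov [N] found the matrices of the generators in each irreducible representation of $C(n,N)$, relative to a joint eigenbasis of the Jucys–Murphy elements $x_1,\dots,x_n$. R. Leduc and A. Ram [LR] obtained such matrices for a generic parameter. This covers the case $N\notin\mathbb Z$, where $B(n,N)$ is semisimple [W].

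At integer values of $N$ the matrix elements acquire poles. M. De Visscher and P. Martin [DM], following [RW], showed that the formulas can be truncated when the diagram labelling the representation is *permissible*. For $N>0$ this gives just the representations of $C(n,N)$. They left arbitrary irreducible representations to further work. Much is known about these: their dimensions [M, CD], their restrictions [DM], gradings on the algebra [ES2, Li], and its relation to categorical actions [ES3, BSW]. To our knowledge, however, the matrices of the generators have not been written down.

In the present article we do this for every integer $N$ and every irreducible representation of $B(n,N)$. The only result we take from [N], apart from elementary relations, is the orthogonal form for large values of the parameter. In Section 1 we continue that form to the value $N+2\tau$ with small $\tau$.

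In Section 2 we divide the vectors of the canonical basis into classes and attach a planar tangle to each class. In Section 3 we make an explicit change of basis within every class. A class whose tangle has $r$ circles then gives a copy of the algebra $\mathbb C[\eta_1,\dots,\eta_r]/(\eta_1^2,\dots,\eta_r^2)$.

In Section 4 we show that the new basis removes all the poles, and we evaluate the matrices at $\tau=0$; see Theorem 4.3. In Section 5 we prove that the resulting representations form a complete list of the irreducible ones; see Theorem 5.2. We also prove that $x_1,\dots,x_n$ are diagonalizable only for permissible diagrams and for representations of the symmetric group; see Theorem 5.3. So the earlier formulas cover exactly the cases where an eigenbasis exists.

Several of our tools are borrowed. The positions and spins of Section 2 are the weight diagrams of [M, CD]. Oriented tangles and the rule for merging and splitting circles come from the arc algebras of M. Khovanov [Kh], of J. Brundan and C. Stroppel [BS] and, with dots, of M. Ehrig and C. Stroppel [ES1, ES3]. The deformation of this rule which diagonalizes it is due to E. S. Lee [Le], and our colouring of circles follows J. Rasmussen [R]. Deformed seminormal forms were used to study non-semisimple algebras in [HM, Li]. Our contribution is the change of basis (3.1) and the formulas to which it leads.

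## 1. Orthogonal Form for a Generic Parameter

From now on $N$ is an integer and $\delta=N+2\tau$. In the notation of [N], the Jucys–Murphy elements of $B(n,\delta)$ are
$$x_k=\frac{\delta-1}2+\sum_{l<k}\Bigl((k,l)-\overline{(k,l)}\Bigr).$$
By [N, Proposition 2.3] they satisfy
$$s_kx_k-x_{k+1}s_k=\bar s_k-1.\tag{1.1}$$

Let $\lambda$ be a Young diagram such that $n-|\lambda|$ is even and non-negative. Let $\mathcal L(\lambda,n)$ be the set of sequences of diagrams $\Lambda=(\Lambda(0),\dots,\Lambda(n))$ from $\varnothing$ to $\lambda$ in which each step adds or removes one box. We call $\Lambda(k)$ the diagram at *level* $k$. Put $\varepsilon_k=1$ if the $k$-th step adds a box, and $\varepsilon_k=-1$ otherwise. The *value* $x_k(\Lambda)$ of this step is $\varepsilon_k$ times the sum of $(\delta-1)/2$ and the content of the box. Writing $x=x_k(\Lambda)$, put
$$\rho_k(\Lambda)=(2x+1)\prod_{x'}\frac{x+x'}{x-x'},$$
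where $x'$ runs through the values of all the other possible steps from $\Lambda(k-1)$.

The next proposition collects Theorems 2.6, 3.12, Propositions 3.1, 3.2, 3.11 and Corollaries 3.3, 3.7, 3.10 of [N]. See also [LR] and [AMR, Section 4].

**Proposition 1.1.** *Let $\delta>2n$ be an integer. Then $B(n,\delta)$ acts on the space with the basis $v(\Lambda)$, $\Lambda\in\mathcal L(\lambda,n)$, so that $x_kv(\Lambda)=x_k(\Lambda)v(\Lambda)$. The matrices of $s_k,\bar s_k$ are symmetric. Their $(\Lambda,\Lambda')$-entries vanish unless $\Lambda,\Lambda'$ agree off the level $k$, and are otherwise as follows, with positive square roots.*

*a) If $\Lambda(k-1)\ne\Lambda(k+1)$, put $h=x_{k+1}(\Lambda)-x_k(\Lambda)$. Then*
$$\bar s_k(\Lambda,\Lambda')=0,\qquad s_k(\Lambda,\Lambda)=h^{-1},\qquad s_k(\Lambda,\Lambda')=(1-h^{-2})^{1/2}\quad(\Lambda'\neq\Lambda).$$

*b) If $\Lambda(k-1)=\Lambda(k+1)$, then*
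$$\bar s_k(\Lambda,\Lambda')=\rho_k(\Lambda)^{1/2}\rho_k(\Lambda')^{1/2},\qquad s_k(\Lambda,\Lambda')=\frac{\bar s_k(\Lambda,\Lambda')-\delta_{\Lambda\Lambda'}}{x_k(\Lambda)+x_k(\Lambda')}.$$

These entries are algebraic functions of $\delta$ whose singular points are real. A non-zero algebraic function has finitely many zeros. So the defining relations of $B(n,\delta)$ hold identically, and persist when we continue the entries through the upper half-plane to small $\tau>0$.

Let $\mathcal O$ be the ring of convergent power series in $\tau^{1/2}$. We have obtained a representation $V(\lambda,n)$ of $B(n,N+2\tau)$ over the fraction field of $\mathcal O$. For a real $y\ne0$, the symbol $y^{1/2}$ will mean a positive number if $y>0$ and a positive multiple of $i$ if $y<0$. We put $y^{-1/2}=1/y^{1/2}$.

Let $\mu'_j$ be the column lengths of a diagram $\mu$. Put
$$X_j=N/2+j-1-\mu'_j,\qquad Y_j=X_j+\tau\qquad(j\geqslant1).$$
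We regard $X_1<X_2<\cdots$ as the *sites* in $N/2+\mathbb Z$ occupied by *particles*. The $k$-th step of $\Lambda$ moves one particle from the site $\varepsilon_k(a_k+\frac12)$ to the vacant site $\varepsilon_k(a_k-\frac12)$, where
$$x_k(\Lambda)=a_k+\xi_k,\qquad \xi_k=\varepsilon_k\tau .$$
We call $a_k$ the *residue* of the step.

The *position* of a particle is $|X_j|$. A position $p\geqslant0$ is *empty*, *single* or *double* according to the number of particles in it. The position $0$ is never double. The $k$-th step has the *source* position $|a_k+\frac12|$ and the *target* position $|a_k-\frac12|$. Put $b_k=1$ if the source is double before the step, and $b'_k=1$ if the target is double after it. Otherwise these numbers are $0$.

Fix a position $R>n+|N|$ and put
$$G_k(z)=\frac{R+\tau+\frac12+z}{R+\tau+\frac12-z}\ \prod_j\frac{(z-\frac12)^2-Y_j^2}{(z+\frac12)^2-Y_j^2}.\tag{1.2}$$
The product is over the particles of $\Lambda(k-1)$ whose position is at most $R$ and is neither the source nor the target. It is easily checked that $G_k$ does not depend on $R$, and that $G_k(z)G_k(-z)=1$. Omitting the index $k$ from $a,b,b',\varepsilon,\xi$, put
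$$u_k=G_k(a+\xi)\left(\frac{a(1-2\xi)}{a+\frac12}\right)^{b}\left(\frac{a-\frac12}{a(1+2\xi)}\right)^{b'},\tag{1.3}$$
where a factor with the exponent $0$ is absent.

**Lemma 1.2.** *The function $u_k$ is finite and positive at $\tau=0$. We have $\rho_k=(-1)^b(2\xi)^{b'-b}u_k$. After the continuation,*
$$\rho_k^{1/2}=i^{\,b}\,(\varepsilon^{-1/2})^{b+b'}\,(2\tau)^{(b'-b)/2}\,u_k^{1/2}.\tag{1.4}$$

*Proof.* No position lies strictly between the source and the target. So every factor of $G_k(a)$ is positive at $\tau=0$. The other two factors in (1.3) are also positive when present.

Let $Q(z)$ be the product of $(z+x')/(z-x')$ over the values $x'$ of all steps from $\Lambda(k-1)$. Then $\rho_k$ is the residue of $(1+1/(2z))Q(z)$ at $z=x_k(\Lambda)$. The two moves of a particle have the values $\pm Y_j-\frac12$, and together contribute the $j$-th factor of (1.2). Forbidden moves come in pairs, made by two neighbouring particles, and their values are opposite. Hence
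$$Q(z)=\frac{z+R+\tau+\frac12}{z-R-\tau-\frac12}\prod_{|X_j|\leqslant R}\frac{(z-\frac12)^2-Y_j^2}{(z+\frac12)^2-Y_j^2},$$
where the first factor cancels the unpaired move of the particle at $R$.

The factor of the moving particle, multiplied by $1+1/(2z)$, has the residue $-1$. If $b=1$, there is another particle with $Y_j^2=(a+\frac12-\xi)^2$. Its factor equals $a(2\xi-1)/((2a+1)\xi)$. If $b'=1$, there is one with $Y_j^2=(a-\frac12-\xi)^2$. Its factor equals $(2a-1)\xi/(a(1+2\xi))$. This gives the formula for $\rho_k$.

The factor of any particle other than the moving one is a positive constant times
$$(m-\varepsilon+2\tau)/(m+2\tau),$$
where $m$ is the sum of the sites of the two particles before the step. The continued square root of this fraction is positive, with two exceptions. It has the phase $i$ if $m=0$, $\varepsilon=1$, and the phase $-i$ if $m=\varepsilon=-1$. A particle with $m=0$ exists exactly when $b=1$, and one with $m=\varepsilon$ exactly when $b'=1$. This gives (1.4). $\square$

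Now consider the off-diagonal entry in Proposition 1.1(a). If $\varepsilon_k=\varepsilon_{k+1}$, it is a positive constant, and $|a_{k+1}-a_k|\geqslant2$. Otherwise put $y=\varepsilon_{k+1}(a_{k+1}-a_k)$. The continued entry is then
$$\frac{(y-1+2\tau)^{1/2}\,(y+1+2\tau)^{1/2}}{y+2\tau},\tag{1.5}$$
which is positive for $|y|\geqslant2$.

## 2. Dotted Tangles

Let $\nu(\mu)$ be the number of negative sites occupied in $\mu$, and $D(\mu)$ the number of double positions. Define the *parity* $\pi(\mu)$ as $1$ if the site $0$ is occupied, and as $(-1)^{\nu(\mu)}$ otherwise. The *spin* $\sigma_p$ of a single position $p>0$ is the sign of the occupied site $\pm p$. If the position $0$ is single, put $\sigma_0=(-1)^{\nu(\mu)}$. In all cases
$$\pi(\mu)=(-1)^{D(\mu)}\prod_p\sigma_p.\tag{2.1}$$
The *core* of $\mu$ consists of $\pi(\mu)$ and the numbers of particles in all the positions. The diagrams with a given core correspond to the choices of spins which satisfy (2.1) and are almost all equal to $1$. For $\mu=\varnothing$ we have $\sigma_p=1$ whenever $p>0$.

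Two sequences in $\mathcal L(\lambda,n)$ belong to the same *class* if they have the same core at every level. The numbers $a_k,b_k,b'_k$ depend only on the class. The parity can change only at a step with $a_k\in\{0,\pm\frac12\}$. The core at the level $k$ is determined by the preceding core and $a_k$, unless $a_k=-\frac12$.

To a class $\Gamma$ we attach a *tangle* in the strip $\mathbb R\times[0,n]$. Mark the points $(p,k)$ such that $p$ is single at the level $k$. Between the levels $k-1$ and $k$ do the following.

- At each single position other than the source and the target, draw a vertical segment.
- If $a_k=0$, draw a vertical segment at $p=\frac12$ as well.
- If $a_k\ne0$, the source is single at exactly one of the two levels, and so is the target. Join these two marked points by the *$k$-th arc*, which is horizontally monotone and vertical near its ends. It is a cup if $(b_k,b'_k)=(1,0)$ and a cap if $(b_k,b_k')=(0,1)$. If $b_k=b'_k$, it passes from one level to the other.
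- If the parity changes, put a *dot*. For $a_k=0$ it goes on the segment at $\frac12$. For $a_k=\pm\frac12$ it goes on the vertical part of the arc at the position $0$.

All dots lie on the vertical line through the least position. We call this line the *wall*. The components of the tangle are *circles* and *lines*. A line is *upper* or *lower* if both its ends are at the top or both at the bottom; otherwise it is a *through* line. The dots cut the components into *pieces*. An *orientation* is a choice of directions on the pieces which reverses at every dot. It defines a spin at each marked point, equal to $1$ for the upward direction.

**Lemma 2.1.** *The spins identify $\Gamma$ with the set of orientations having the spins of $\varnothing$ at the bottom and those of $\lambda$ at the top. For $a_k\neq0$, the non-vertical part of the $k$-th arc points to the left if and only if $\varepsilon_k=1$. For $a_k=0$, the number $\varepsilon_k$ is the spin at $(\frac12,k-1)$.*

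*Proof.* Let $a_k>\frac12$. The right end of the arc is at the level $k-1$ with the spin $\varepsilon_k$ if $b_k=0$, and at the level $k$ with the spin $-\varepsilon_k$ if $b_k=1$. The left end is at the level $k$ with the spin $\varepsilon_k$ if $b'_k=0$, and at the level $k-1$ with the spin $-\varepsilon_k$ if $b'_k=1$. In each case these spins orient the arc as stated.

For $a_k=\frac12$ the right end behaves in the same way. By (2.1) the spin at the left end is $-\varepsilon_k$ if there is a dot, and $\varepsilon_k$ otherwise. The case $a_k<0$ follows by reversing the step, and the case $a_k=0$ is clear.

Conversely, take an orientation. The right side of (2.1) changes sign between two levels exactly when a dot lies between them. So (2.1) holds at every level, and the spins define diagrams. By the above inspection, neighbouring diagrams differ by one move of a particle. $\square$

Thus every circle has an even number of dots. The elements of $\Gamma$ are obtained from any one of them by reversing arbitrary sets of circles.

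Let $t(\gamma)$ be the sum of the turning numbers of the oriented pieces of a component $\gamma$. A full anticlockwise turn counts as $1$.

**Lemma 2.2.** *For a circle $t(\gamma)=\pm1$. For a through line $t(\gamma)=0$. For an upper or lower line $t(\gamma)=\sigma/2$, where $\sigma$ is the spin at its right end.*

*Proof.* Traverse $\gamma$ in one direction, ignoring the dots. By Hopf's theorem on turning tangents, the turning number of the traverse is $\pm1$ for a circle, $0$ for a through line, and $\pm\frac12$ otherwise. In the last case it equals $-\frac12$ exactly when the traverse points down at the right end. This settles the case without dots.

Suppose there are dots. The part of the strip to the left of the wall lies on one side of $\gamma$. So all the dots are passed in the same vertical direction, which we may take to be upward. Complete a piece to a simple closed curve by a path running to the left of the wall or outside the strip. Hopf's theorem then gives the following turning numbers along the traverse.

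- A piece between two dots has $0$ if it ends higher than it starts, and $-1$ otherwise.
- A piece from the bottom to a dot, or from a dot to the top, has $0$.
- A piece from the top to a dot, or from a dot to the bottom, has $-\frac12$.

None of these is positive. Compare them with the total. On a through line they all vanish. On any other component exactly one is non-zero, and on a line it belongs to the piece containing the right end. The given orientation differs from the traverse only by the reversal of some pieces. $\square$

The *defect* $d(\Gamma)$ is the number of upper lines with the spin $1$ at the right end. The right end of any lower line has the spin $1$. Also, the number of lower lines minus the number of upper lines is $\sum_k(b'_k-b_k)=D(\lambda)-D(\varnothing)$. So by Lemmas 2.1 and 2.2 the total turning number of $\Lambda\in\Gamma$ is
$$t(\Lambda)=\frac12\sum_k(b_k'-b_k)\,\varepsilon_k=d(\Gamma)+\frac{D(\lambda)-D(\varnothing)}2+\sum_{\text{circles }\gamma}t(\gamma).\tag{2.2}$$

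**Corollary 2.3.** *a) If $|\lambda|=n$, each class is a single standard tableau and has defect zero.*

*b) If classes of defect zero in $\mathcal L(\lambda,n)$ and $\mathcal L(\mu,n)$ have the same cores at all levels, then $\lambda=\mu$.*

*Proof.* In a) all $\varepsilon_k=1$, so a sequence is determined by its residues. Hence there are no circles, and $d(\Gamma)=0$ by (2.2). In b) the tangles coincide. The upper lines are oriented by the condition on the defect, and the other lines by the spins of $\varnothing$. $\square$

## 3. Regular Functions and Saddles

Give each region of the complement to a tangle a *shade* $\pm1$. The leftmost region has the shade $1$, and adjacent regions have opposite shades. For $a_k\neq0$ let $e_k$ be the shade just above the $k$-th arc.

Fix an orientation. The *colour* $c(P)$ of a point $P$ of the tangle, other than a dot, is the shade on its right-hand side. It is constant on each piece and changes sign at each dot. The non-vertical part of the $k$-th arc has the colour $\varepsilon_ke_k$. Define the colour $c_\gamma$ of a circle as $t(\gamma)$ times the shade just outside $\gamma$. For a circle without dots this is the colour of its points.

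Introduce the functions
$$\eta(P)=c(P)\,\tau,\qquad \eta_\gamma=c_\gamma\tau$$
on the set $\Gamma$. If $P$ lies on a circle $\gamma$, then $\eta(P)=\pm\eta_\gamma$ with a constant sign. If $P$ lies on a line, then $\eta(P)$ is one of the constants $\pm\tau$. Let $\mathcal O(\Gamma)$ be the $\mathcal O$-algebra generated by these functions. We call its elements *regular*. Since $\eta_\gamma^2=\tau^2$, the square-free monomials in the $\eta_\gamma$ form a basis of $\mathcal O(\Gamma)$. Therefore
$$H(\Gamma)=\mathcal O(\Gamma)/\tau^{1/2}\mathcal O(\Gamma)=\mathbb C[\,\eta_\gamma\,]/(\eta_\gamma^2).$$

By Lemma 2.1 each $\xi_k$ has the form $\pm\eta(P)$. So does the product $\sigma_p\tau$ at any marked point. In (1.2) a single position $p$ has $Y_j^2=(p+\sigma_p\tau)^2$, while a double position has the two values $(p\pm\tau)^2$. Hence $u_k^{1/2}$ is regular and invertible. Its image in $H(\Gamma)$ is found from (1.2) and (1.3) by expressing $\xi_k$ and the $\sigma_p\tau$ through the $\eta(P)$, and setting the remaining $\tau$ to zero.

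Let $\theta(\Lambda)$ be the product of the $\varepsilon_k$ over all $k$ with $b_k=1$ and $e_k=-1$. For $f\in\mathcal O(\Gamma)$ define a vector in $V(\lambda,n)$ by
$$[f]=\tau^{d(\Gamma)/2}\sum_{\Lambda\in\Gamma}\theta(\Lambda)\,f(\Lambda)\prod_{\text{circles }\gamma}\bigl(2\eta_\gamma(\Lambda)\bigr)^{-1/2}\,v(\Lambda).\tag{3.1}$$
Let $M(\Gamma)$ be the set of these vectors, and let $M$ be the direct sum of the $M(\Gamma)$ over all classes.

Equip $V(\lambda,n)$ with the bilinear form for which the $v(\Lambda)$ are orthonormal. Different $M(\Gamma)$ are orthogonal, and
$$\langle[f],[g]\rangle=\tau^{d(\Gamma)}\int fg,$$
where $\int$ takes the coefficient of $\prod_\gamma\eta_\gamma$. Hence the quotient of $M/\tau^{1/2}M$ by the radical of the form is
$$L(\lambda,n)=\bigoplus_{d(\Gamma)=0}H(\Gamma).\tag{3.2}$$
This space has the non-degenerate form $\int fg$, and a basis of square-free monomials.

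Call an operator *integral* if it respects the lattices $M$. If an operator and its transpose are integral, they induce mutually adjoint maps of the spaces (3.2).

Two tangles are *similar* if they are related by the following operations: an isotopy to the right of the wall which keeps the dots on the wall, and the insertion or removal of two dots bounding a piece of turning number zero. Similar tangles have the same orientations, the same functions $\eta_\gamma$ and the same defect.

Let $\Gamma,\Gamma'$ be classes ending at $\lambda$, possibly of different lengths. We say that they *differ by a saddle* if, up to similarity, their tangles coincide outside a disc, and inside it consist of two undotted arcs joining four points in the two different ways.

Let $Z$ be the set of pairs $(\Lambda,\Lambda')\in\Gamma\times\Gamma'$ whose orientations agree outside the disc. An orientation occurs in $Z$ exactly when its two arcs in the disc have the same colour $c$. This colour is then common to $\Lambda$ and $\Lambda'$.

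Define a linear map $\Sigma:H(\Gamma)\to H(\Gamma')$ as follows. It commutes with the multiplication by $\eta(P)$ for every $P$ outside the disc, and
$$\Sigma(1)=\begin{cases}1&\text{if the two arcs of }\Gamma\text{ lie on different components, not both lines;}\\ \eta(P_1)+\eta(P_2)&\text{if they lie on the same component;}\\0&\text{if they lie on two different lines.}\end{cases}$$
Here $P_1,P_2$ are points on the two arcs of $\Gamma'$.

**Lemma 3.1.** *Consider the operator with the entries $\theta(\Lambda)\theta(\Lambda')(2c\tau)^{1/2}$ for $(\Lambda,\Lambda')\in Z$, and zero entries otherwise. It maps $M(\Gamma)$ into $M(\Gamma')$. If $d(\Gamma)=d(\Gamma')=0$, it induces the map $\Sigma$.*

*Proof.* The operator sends $[f]$ to $[g]$, where $g$ vanishes off $Z$, and on $Z$
$$g(\Lambda')=\tau^{(d(\Gamma)-d(\Gamma'))/2}\,(2c\tau)^{1/2}\ \frac{\prod_{\gamma'}(2\eta_{\gamma'})^{1/2}}{\prod_\gamma(2\eta_\gamma)^{1/2}}\ f(\Lambda).\tag{3.3}$$
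The circles not meeting the disc cancel here. Let $F$ be the region between the two arcs of $\Gamma$, and let $\varphi$ be its shade. On $Z$ we have
$$t(\Lambda)-t(\Lambda')=\varphi c.\tag{3.4}$$
Indeed, this statement is local, and can be read off from two anticlockwise circles merging side by side. Planarity leaves three cases, up to the interchange of $\Gamma$ and $\Gamma'$.

i) Two circles $\gamma_1,\gamma_2$ of $\Gamma$ merge into a circle $\gamma_0$. We claim that the unordered pairs $\{c_{\gamma_1},c_{\gamma_2}\}$ and $\{c_{\gamma_0},c\}$ coincide on $Z$.

If the two circles are not nested, the shade outside all three is $\varphi$. Then (3.4) reads $c_{\gamma_1}+c_{\gamma_2}-c_{\gamma_0}=c$, which proves the claim. If $\gamma_2$ lies inside $\gamma_1$, it does not meet the wall and has no dots. So $c_{\gamma_2}=c$ and $t(\gamma_2)=\varphi c$. Then $t(\gamma_1)=t(\gamma_0)$ by (3.4). These two circles have the same shade outside, so $c_{\gamma_1}=c_{\gamma_0}$.

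ii) A circle $\gamma$ of $\Gamma$ merges with a line. The turning number of the line does not change, by Lemma 2.2. The region $F$ lies outside $\gamma$. So (3.4) gives $c_\gamma=c$.

In both these cases $d(\Gamma)=d(\Gamma')$. Every element of $\Gamma'$ occurs in $Z$, because a circle of $\Gamma$ has an even number of dots. Formula (3.3) becomes $g=f|_Z$, which is regular.

In the direction from $\Gamma'$ to $\Gamma$ the factor in (3.3) equals $2c\tau$. The function equal to $2c\tau$ on $Z$ and to zero elsewhere is $\eta(P_1)+\eta(P_2)$, with $P_1,P_2$ on the two arcs of $\Gamma$. A regular function on $\Gamma'$ is a polynomial in the $\eta(P)$ with $P$ outside the disc, and the same polynomial extends it from $Z$ to $\Gamma$. Thus both directions agree with the definition of $\Sigma$.

iii) Two lines are reconnected. Then $Z$ is either empty or a bijection, and in the latter case $c$ is constant. For non-empty $Z$, formulas (2.2) and (3.4) give $|d(\Gamma)-d(\Gamma')|=1$. So the factor in (3.3) lies in $\mathcal O$. If both defects vanish, then $Z$ is empty. $\square$

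## 4. Young Orthogonal Form for $B(n,N)$

Fix $k$. If $\Lambda(k-1)=\Lambda(k+1)$, let $\Lambda^\circ\in\mathcal L(\lambda,n-2)$ be obtained by deleting the levels $k$ and $k+1$. Put $A_kv(\Lambda)=\rho_k(\Lambda)^{1/2}v(\Lambda^\circ)$ in this case, and $A_kv(\Lambda)=0$ otherwise. Then
$$\bar s_k=A_k^{\,t}A_k .$$

The operator $A_k$ vanishes on a class $\Gamma$ unless the cores at the levels $k-1$ and $k+1$ coincide. When they do, deleting the levels $k,k+1$ from the sequence of cores defines a subset $\Gamma^\circ\subset\mathcal L(\lambda,n-2)$. It is a class or is empty. In the latter case $A_k$ again vanishes on $\Gamma$.

**Proposition 4.1.** *The operators $A_k$ and $A_k^{\,t}$ are integral. If $d(\Gamma)=d(\Gamma^\circ)=0$, their components between $H(\Gamma)$ and $H(\Gamma^\circ)$ are*
$$f\mapsto\omega\,\Phi\bigl(u_k^{1/2}f\bigr)\qquad\text{and}\qquad g\mapsto\omega\,u_k^{1/2}\,\Phi'(g),$$
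*where $\omega,\Phi,\Phi'$ are given by the table below. In its third row $\gamma$ is the circle formed by the arcs $k$ and $k+1$.*

| $(b_k,b'_k)$ | $\omega$ | $\Phi$ | $\Phi'$ |
|---|---|---|---|
| $(0,0)$ | $1$ | identity | identity |
| $(1,1)$ | $-ie_k$ | identity | identity |
| $(1,0)$ | $i\,e_k^{1/2}$ | coefficient of $\eta_\gamma$ | inclusion |
| $(0,1)$ | $-e_k^{1/2}$ | $\Sigma$ | $\Sigma$ |

*Proof.* Omit the index $k$ from $b,b',\varepsilon,e$. Let $\Lambda(k-1)=\Lambda(k+1)$. The step $k+1$ reverses the step $k$. So $b_{k+1}=b'$ and $\varepsilon_{k+1}=-\varepsilon$, and $e_{k+1}=-e$ if $a_k\neq0$. Either both steps carry a dot or neither does.

Hence $\theta(\Lambda)\theta(\Lambda^\circ)$ has the factor $\varepsilon$ if $b=1$, $e=-1$, the factor $-\varepsilon$ if $b'=1$, $e=1$, and no other factors. Put $c=\varepsilon e$. Substituting $\varepsilon,e=\pm1$ in (1.4), we get
$$\theta(\Lambda)\,\theta(\Lambda^\circ)\,\rho_k^{1/2}=\omega\,(2c\tau)^{(b'-b)/2}\,u_k^{1/2}.\tag{4.1}$$

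If $b=b'$, the two steps only bend one strand and possibly put two dots on it. The tangles of $\Gamma$ and $\Gamma^\circ$ are then similar, and the statement follows from (3.1) and (4.1).

If $(b,b')=(1,0)$, the tangle of $\Gamma$ is that of $\Gamma^\circ$ with an extra circle $\gamma$. Here $t(\gamma)=-\varepsilon$, and the shade outside $\gamma$ is $-e$. So $c_\gamma=c$. By (3.1) and (4.1), the operator $A_k$ takes $f$ to the sum of $\omega\,u_k^{1/2}f/(2\eta_\gamma)$ over the two orientations of $\gamma$. This sum is the coefficient of $\eta_\gamma$ in $\omega\,u_k^{1/2}f$. The transpose takes $g$ to $\omega\,u_k^{1/2}g$.

If $(b,b')=(0,1)$, the two arcs are a cap and a cup, with the possible dots at their ends on the wall. So $\Gamma$ and $\Gamma^\circ$ differ by a saddle, and $Z$ consists of the pairs $(\Lambda,\Lambda^\circ)$. Now apply (4.1) and Lemma 3.1. $\square$

Call two classes in $\mathcal L(\lambda,n)$ *$k$-adjacent* if their cores agree off the level $k$; the classes may coincide. The components of $s_k$ and $\bar s_k$ between any other classes vanish. Adjacent classes have the same sum $a_k+a_{k+1}$, since $2a_k$ is the decrease of the sum of the squared positions at the $k$-th step.

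We first consider the components of $s_k$ which (1.1) does not determine. In the next statement $x_k,x_{k+1},\xi_k,\xi_{k+1},G_k$ refer to the class $\Gamma$.

**Proposition 4.2.** *Let $\Gamma,\Gamma'$ be $k$-adjacent. Suppose that their residues at the steps $k,k+1$ are $(a,a')$ and $(a',a)$ respectively. Then the component of $s_k$ from $\Gamma$ to $\Gamma'$ is integral. If both defects are zero, it induces the following map $H(\Gamma)\to H(\Gamma')$.*

*a) If $a+a'\ne0$ and $|a'-a|\geqslant2$, the tangles are similar, and*
$$f\mapsto\bigl(1-(x_{k+1}-x_k)^{-2}\bigr)^{1/2}f.$$

*b) If $a+a'\ne0$ and $|a'-a|=1$, the classes differ by a saddle, and*
$$f\mapsto-(2e)^{1/2}\ \Sigma\Bigl(\bigl(1-\tfrac32(a'-a)\,\xi_{k+1}\bigr)f\Bigr).$$
*Here $e$ is the shade above that one of the arcs $k,k+1$ of $\Gamma$ which has the larger residue.*

*c) If $a=a'\ne0$, then $\Gamma'=\Gamma$ and the arcs $k,k+1$ form a circle. For $f_0,f_1$ not involving the variable of this circle,*
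$$f_0+\xi_kf_1\mapsto-f_1-\xi_kf_0.$$

*d) If $a=-a'\ne0$, the tangles coincide, and*
$$f\mapsto\Bigl(1-\frac1{4a^2}\Bigr)^{1/2}\left(\frac{G_k(a+\xi_k)}{G_k(a+\xi_{k+1})}\right)^{1/2}\frac f{1+\xi_k-\xi_{k+1}}.$$

*e) If $a=a'=0$, then $\Gamma'=\Gamma$, and*
$$f\mapsto\bigl(\tfrac12G_k'(0)+\tfrac14G_k''(0)\,\xi_k\bigr)f.$$

*Proof.* In a) and b) we have $\Lambda(k-1)\neq\Lambda(k+1)$. Two sequences $\Lambda\in\Gamma$, $\Lambda'\in\Gamma'$ which agree off the level $k$ make the same two moves in opposite orders.

a) The two moves involve disjoint positions, or share just the source, or share just the target. At most one of them can carry a dot, and it does so in both orders. With disjoint positions the tangles are isotopic, and each move keeps its $b,e,\varepsilon$.

With a common source or target, the two arcs form one horizontally monotone curve, in either order. So the tangles are again isotopic, and the two moves have the same $e$ and the same $\varepsilon$. The number of moves with $b=1$ does not depend on the order.

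In all these cases $\theta(\Lambda)=\theta(\Lambda')$. The matrix element is the positive square root of $1-(x_{k+1}-x_k)^{-2}$, by (1.5) and the remark preceding it. This is a regular function.

b) The matrix of $s_k$ is symmetric. So in computing its entries we may assume that $a'=a-1$. The target of the first move of $\Gamma$ is then the source of the second. Call this position $q$. We have $q\neq0$ because $a+a'\neq0$.

Neither residue is $0$. Indeed, a move with the residue $0$ requires the position $\frac12$ to be single, while a move with the residue $\pm1$ changes the number of particles there. So these moves could not be made in both orders.

Since both orders do occur, $q$ is single at the levels $k\pm1$. At the level $k$ it is double in $\Gamma$ and empty in $\Gamma'$. In $\Gamma$ the arc of the move into $q$ ends at $(q,k-1)$, and that of the move out of $q$ ends at $(q,k+1)$. In $\Gamma'$ these two ends are exchanged. Thus the classes differ by a saddle, and $Z$ consists of the pairs which agree off the level $k$.

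On $Z$ the two moves have opposite signs $\varepsilon$, since otherwise they would involve two adjacent boxes and could not be exchanged. All four arcs have the colour $c$. So in both orders the move into $q$ has $\varepsilon=ec$ and the shade $e$ above it, while the move out of $q$ has $\varepsilon=-ec$ and the shade $-e$. The only number $b$ which depends on the order is that of the move out of $q$. Therefore $\theta(\Lambda)\theta(\Lambda')$ equals $-c$ if $e=1$, and equals $1$ if $e=-1$.

In (1.5) we have $y=ec$. So the matrix element is
$$y^{-1/2}\,\frac{2\tau^{1/2}(1+y\tau)^{1/2}}{1+2y\tau}=-(2e)^{1/2}\cdot\theta(\Lambda)\theta(\Lambda')(2c\tau)^{1/2}\cdot\frac{(1+y\tau)^{1/2}}{1+2y\tau}.$$
For either order of the moves, $y\tau=(a_{k+1}-a_k)\,\xi_{k+1}$ is regular. It remains to apply Lemma 3.1 and to expand the last fraction.

c) Two particles move from a double position to an empty one. So the arcs form a circle without dots, and $\Gamma'=\Gamma$. We have $\varepsilon_{k+1}=-\varepsilon_k$. The sequence $\Lambda'$ with the opposite order of the moves is obtained from $\Lambda$ by reversing this circle.

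Put $r=(1-4\tau^2)^{1/2}$. The diagonal entry of $s_k$ is $-1/(2\xi_k)$. By (1.5) the off-diagonal entry is $ir/(2\tau)$. The circle has the colour $\varepsilon_ke_k$, and $\theta(\Lambda')=e_k\theta(\Lambda)$. Hence in the vector $[1]$ the ratio of the coefficients of $v(\Lambda')$ and $v(\Lambda)$ is $-i\varepsilon_k$. So $s_k[f]=[g]$ with
$$g(\Lambda)=\frac{r\,f(\Lambda')-f(\Lambda)}{2\xi_k}.$$
For $f=f_0+\xi_kf_1$ this gives
$$g=-\frac{2\xi_k}{1+r}\,f_0-\frac{1+r}2\,f_1,$$
as required.

d) At the level $k-1$ each of the positions $|a\pm\frac12|$ can serve both as a source and as a target. So both are single and non-zero, and $|a|\geqslant1$. In each class the two arcs are an undotted cap and cup joining these positions. Thus the tangles coincide. Two sequences agree off the level $k$ exactly when they give the same orientation, and then they have the same $\varepsilon_k,\varepsilon_{k+1},\theta$.

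If $\varepsilon_{k+1}=\varepsilon_k$, then $\Lambda(k-1)\ne\Lambda(k+1)$, and the entry is $(1-1/(4a^2))^{1/2}$. If $\varepsilon_{k+1}=-\varepsilon_k$, then $\Lambda(k-1)=\Lambda(k+1)$. By Proposition 1.1(b) and (1.4) the entry is then
$$\frac{\rho_k(\Lambda)^{1/2}\rho_k(\Lambda')^{1/2}}{2\xi_k}=u_k(\Lambda)^{1/2}\,u_k(\Lambda')^{1/2}.$$
By (1.3) and the identity $G_k(z)G_k(-z)=1$, the square of this positive number is
$$\Bigl(1-\frac1{4a^2}\Bigr)\frac{G_k(a+\xi_k)}{G_k(a-\xi_k)}\,\frac1{(1+2\xi_k)^2}.$$
In both cases the entry is the value of the regular function stated in d).

e) One particle moves between the sites $\pm\frac12$ and back. The matrix is diagonal on $\Gamma$, with the entry $(G_k(\xi_k)-1)/(2\xi_k)$. The Taylor coefficients of $G_k$ at $0$ are regular, and $G_k(0)=1$. So this entry is regular and has the stated image. $\square$

The following theorem and Theorem 5.2 are the main results of this article.

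**Theorem 4.3.** *For every integer $N$ the algebra $B(n,N)$ acts on the space $L(\lambda,n)$ defined by (3.2), in the following way.*

*a) The element $x_k$ acts on $H(\Gamma)$ as the multiplication by $a_k+\xi_k$.*

*b) We have $\bar s_k=A_k^{\,t}A_k$, where the maps between $L(\lambda,n)$ and $L(\lambda,n-2)$ are given by Proposition 4.1.*

*c) The component $H(\Gamma)\to H(\Gamma')$ of $s_k$ vanishes unless $\Gamma,\Gamma'$ are $k$-adjacent. For such classes put $\Delta=a_k(\Gamma)-a_{k+1}(\Gamma')$. If $\Delta=0$, the component is given by Proposition 4.2. If $\Delta\neq0$, it equals*
$$\frac{T}{\Delta}+\frac{\xi_{k+1}T-T\xi_k}{\Delta^2}-\frac{2\,\xi_{k+1}T\xi_k}{\Delta^3},\tag{4.2}$$
*where $T$ is the corresponding component of $\bar s_k-1$.*

*The generators are self-adjoint with respect to the form $\int fg$.*

*Proof.* The operators $x_k$ are integral, and so are the $\bar s_k$ by Proposition 4.1. The components of $s_k$ with $\Delta=0$ are integral by Proposition 4.2.

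Let $\Delta\neq0$, and let $S$ be the component of $s_k$. Relation (1.1) gives
$$\Delta S+S\xi_k-\xi_{k+1}S=T.$$
The left side defines an endomorphism of $\operatorname{Hom}_{\mathcal O}(M(\Gamma),M(\Gamma'))$. Modulo $\tau^{1/2}$ it is the scalar $\Delta$ plus a nilpotent map, because $\xi_k^2=\xi_{k+1}^2=\tau^2$. So this endomorphism is invertible, and $S$ is integral. Modulo $\tau^{1/2}$ the geometric series for the inverse has three terms, and they give (4.2).

Thus $B(n,N+2\tau)$ preserves $M$, and $B(n,N)$ acts on $M/\tau^{1/2}M$. The generators have symmetric matrices. Hence they preserve the radical of the form and act on $L(\lambda,n)$ as stated. $\square$

In any orthonormal basis of $L(\lambda,n)$ the group $S(n)$ therefore acts by complex orthogonal matrices.

*Example.* Take $N=0$, $n=3$ and $\lambda=(1)$. The sequences with $\Lambda(2)=\varnothing$ and $\Lambda(2)=(2)$ form one class. Its tangle has one circle, with the variable $\eta$. The sequence with $\Lambda(2)=(1,1)$ forms a second class, spanned by a vector $v$. Both defects are zero.

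On the first class $x_2=\frac12-\eta$ and $u_2=1+\eta/2$. On the second, $x_2=-\frac32$ and $u_2=\frac12$. Put $\kappa=i/\sqrt2$. In the basis $1,\eta,v$ we get $s_1=\operatorname{diag}(1,1,-1)$ and
$$\bar s_1=\begin{pmatrix}0&0&0\\1&0&0\\0&0&0\end{pmatrix},\qquad s_2=\begin{pmatrix}\frac14&1&\kappa\\[2pt] \frac9{16}&\frac14&-\frac{3\kappa}4\\[2pt] -\frac{3\kappa}4&\kappa&\frac12\end{pmatrix},\qquad \bar s_2=\begin{pmatrix}\frac14&1&-\kappa\\[2pt] \frac1{16}&\frac14&-\frac\kappa4\\[2pt] -\frac\kappa4&-\kappa&-\frac12\end{pmatrix}.$$

*Remark.* Proposition 4.2(e) includes the exceptional case of [N, Proposition 3.11], where $N$ is odd and two neighbouring diagrams are associated. The value $1$ stated there is not correct in general. For $N=3$ and the sequence $\varnothing,(1),(1,1),(1)$ we have $\rho_2=(\delta-1)/2$ and $x_2=(\delta-3)/2$. So the diagonal entry of $s_2$ equals $\frac12$. The exceptional case does not arise for $\delta>2n$, and hence does not affect Proposition 1.1.

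## 5. Irreducibility and Jordan Blocks

If $|\lambda|=n$, then Corollary 2.3(a) shows that $L(\lambda,n)$ is the irreducible representation of $S(n)$ labelled by $\lambda$, with all $\bar s_k$ acting as zero. For the other diagrams we have the following lemma.

**Lemma 5.1.** *If $|\lambda|<n$, then no non-zero submodule of $L(\lambda,n)$ is annihilated by all the $\bar s_k$.*

*Proof.* Suppose the contrary. Then $L(\lambda,n)$ contains $L(\mu,n)$ for some $\mu$ with $n$ boxes. Let $\Omega$ be the standard tableau of shape $\mu$ filled column by column, with one modification. If $N=-2m$ with $m\geqslant0$, we begin by filling the boxes of the first row which lie in the first $m+1$ columns.

The vector $w$ corresponding to $\Omega$ satisfies $x_kw=a_k(\Omega)w$ for all $k$. So it is a sum of components $w_\Gamma\in H(\Gamma)$, over classes with the same residues as $\Omega$. Fix $\Gamma$ with $w_\Gamma\ne0$.

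By Corollary 2.3 the cores of $\Gamma$ and $\Omega$ differ at some level. Let $k$ be the first such level. Then $a_k=-\frac12$, the number $N$ is even, and the two cores differ only in the parity.

If $N=-2m$, the initial steps of $\Omega$ along the first row are forced by their residues. Indeed, these residues are negative, while removing a box from a row of length $j\leqslant m$ has the positive residue $m-j+\frac32$. So $k$ is not one of the initial steps. By the choice of $\Omega$, for any even $N$ the particle moving from $0$ to $-1$ at the step $k$ has therefore moved from $1$ to $0$ at the step $k-1$.

It follows that $b_{k-1}=b'_{k-1}=0$. Moreover, the cores of $\Omega$ at the levels $k-2$ and $k$ differ only in the parity. So the cores of $\Gamma$ at these levels coincide.

Since $a_{k-1}=\frac12$, no other class with the same residues is $(k-1)$-adjacent to $\Gamma$. By Proposition 4.1 the $\Gamma$-component of $\bar s_{k-1}w$ is then $u_{k-1}w_\Gamma\neq0$. This is a contradiction. $\square$

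**Theorem 5.2.** *The space $L(\lambda,n)$ is zero if and only if $N=0$, $\lambda=\varnothing$ and $n>0$. The non-zero representations $L(\lambda,n)$ are irreducible and pairwise inequivalent. Every irreducible representation of $B(n,N)$ is equivalent to one of them.*

*Proof.* We use induction on $n$, and may assume that $|\lambda|<n$. The map $A=A_{n-1}$ from $L(\lambda,n)$ to $L(\lambda,n-2)$ and its adjoint commute with $B(n-2,N)$. All the $\bar s_k$ are conjugate to $\bar s_{n-1}=A^tA$. So by Lemma 5.1 we have $AW\ne0$ for every non-zero submodule $W$. By induction, $AW=L(\lambda,n-2)$.

If $W$ were proper, the same would hold for $W^\perp$. But
$$\langle AW,AW^\perp\rangle=\langle\bar s_{n-1}W,W^\perp\rangle=0,$$
while the form on $L(\lambda,n-2)$ is non-degenerate. Hence $L(\lambda,n)$ is irreducible or zero.

If it is non-zero, the $B(n-2,N)$-module $\bar s_{n-1}L(\lambda,n)$ is equivalent to $L(\lambda,n-2)$. This gives the inequivalence by induction.

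For $N=0$ the only class in $\mathcal L(\varnothing,2)$ has defect $1$. So $L(\varnothing,n)=0$ for all $n>0$, by the first paragraph.

In the other cases start from a standard tableau of shape $\lambda$. Insert a step which is not a cap, followed by its reverse. This only bends a strand or adds a circle, so the defect remains zero, and the insertion can be repeated. A suitable step exists because the step $\varnothing\to(1)$ has $\rho_1=\delta$. By Lemma 1.2 it has $b=b'$ when $N\ne0$. When $N=0$ it is a cap, and we use the cup $(1)\to\varnothing$ at the level $1$. Thus $L(\lambda,n)\neq0$.

Finally, by [GL, Theorem 4.17] the irreducible representations of $B(n,N)$ are labelled by the diagrams with $n,n-2,\dots$ boxes, where $\varnothing$ is omitted if $N=0$ and $n>0$. We have constructed exactly that many. $\square$

Following [W, DM], call $\lambda$ *permissible* if
$$\lambda'_1+\lambda'_2\leqslant N\quad(N>0),\qquad\lambda_1\leqslant-N/2\quad(N\leqslant0\text{ even}),\qquad\lambda_1+\lambda_2\leqslant2-N\quad(N<0\text{ odd}).$$

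**Theorem 5.3.** *In any irreducible representation of $B(n,N)$ the Jordan blocks of each $x_k$ have size at most two. The elements $x_1,\dots,x_n$ are all diagonalizable in $L(\lambda,n)$ if and only if $|\lambda|=n$ or $\lambda$ is permissible.*

*Proof.* In $H(\Gamma)$ we have $\xi_k^2=0$, which gives the first statement. Moreover, $\xi_k\ne0$ exactly when the strand moved at the $k$-th step lies on a circle. So we must decide when some class of defect zero has a circle. For $|\lambda|=n$ there is none.

We first note that $D(\mu)\geqslant D(\varnothing)$ for every $\mu$. For $N>0$ this holds because $D(\varnothing)=0$. For $N\leqslant0$ the difference $D(\mu)-D(\varnothing)$ is the number of empty positions of $\mu$.

Next, $\lambda$ is permissible exactly when $D(\mu)=D(\varnothing)$ for all $\mu\subset\lambda$. To see this, note that the vacant sites of $\lambda$ are $X^*_j=N/2+\lambda_j-j$. The three inequalities say that $X_1+X_2>0$, that $X_1^*<0$, and that $X_1^*+X_2^*<0$ respectively. They are inherited by subdiagrams. The first excludes double positions, and the other two exclude empty ones. When one of them first fails along a standard tableau, its left side equals zero, and such a position appears.

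Let $\lambda$ be not permissible and $|\lambda|<n$. Then some standard tableau of shape $\lambda$ contains a cap. After this step insert its reverse and the step itself, $(n-|\lambda|)/2$ times. We obtain a class of defect zero with a circle.

Now let $\lambda$ be permissible. The tangle of a standard tableau of shape $\lambda$ consists of through lines, and only the leftmost of them can carry dots. Hence all the spins of $\lambda$ equal $1$, except possibly the leftmost one. So a class of defect zero has no upper lines. Since $D(\lambda)=D(\varnothing)$, it has no lower lines either.

Suppose this class had a step with $b_k\ne b'_k$. The first such step would be a cap, because $D(\mu)\geqslant D(\varnothing)$. This cap would join two strands coming from the bottom, and so create a lower line. Hence there are no cups or caps, and no circles. $\square$
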